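\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exas}[thm]{Examples}

\newcommand{\hs}{\heartsuit}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\PV}{\mathsf{P}}
\newcommand{\Nom}{\mathsf{N}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Name}{\mathsf{Name}}
\newcommand{\Paste}{\mathsf{Paste}}
\newcommand{\otto}{\leftrightarrow}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bind}{{\downarrow}}

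\title{A Short Construction of Named Models\\ in Coalgebraic Hybrid Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Schr\"oder and Pattinson have shown that pure extensions of a
  coalgebraic hybrid logic are strongly complete over countable
  models, with or without local binding, if the modal rules are
  strongly one-step complete, or if they satisfy a finitary form of
  this condition and the modalities are bounded. We give one short,
  self-contained proof that covers both criteria and all their
  mixtures. It uses a Lindenbaum construction that does not depend on
  the proof rules, applies one-step rules only to propositional
  tautologies, and passes from finite to infinite sets of constraints
  by a semantic argument.
\end{abstract}

\section*{Introduction}

\noindent In hybrid logic, a formula can refer to a single state by
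means of a nominal. This makes it possible to build models out of
names, as in Henkin's completeness proof for first-order
logic~\cite{PassyTinchev85,BlackburnTzakova99,BlackburnEA01}. When
every state has a name, the instances of a \emph{pure} axiom, one
without propositional variables, force the axiom to be valid on the
frame, and the binder $\bind$ reduces to substitution. A construction
of named models therefore proves many completeness theorems at once.

Coalgebraic hybrid logic~\cite{MyersEA09} combines nominals with
modalities that need not be relational, such as graded, conditional
and neighbourhood modalities. Named models for it are due to
Schr\"oder and Pattinson~\cite{SP10}. Their argument runs on two
tracks, one for strongly one-step complete logics and one for bounded
logics. Each track has its own notion of pasted set, its own extended
Lindenbaum lemma and its own existence lemma, and operators with
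arguments of both kinds are treated by analogy. (The published version
states these lemmas without proofs.) The closest later result that we
know of is the completeness theorem of Litak, Pattinson, Sano and
Schr\"oder for coalgebraic predicate logic~\cite{LitakEA18}. It covers
the same kinds of operators, but in a language whose quantifiers can
express one-step rules and boundedness as axioms. The hybrid calculus
has no such means.

Here we reprove the completeness theorems of~\cite{SP10}. We keep the
usual state space and truth lemma, and simplify the remaining argument
in three ways. First, the Lindenbaum construction just adds a fresh
instance of each formula scheme whenever this is consistent. It has no
cases for the different rules and no consistency of witnesses to
verify. Second, we realize finitely many modal constraints over the
set of \emph{all} truth assignments to their arguments, and then map
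this set into the model. Over that set, valid premises of one-step
rules are tautologies. So we need not show that the rules preserve
truth in the model under construction, nor deal with its undefinable
subsets. Third, the step to infinitely many constraints takes place in
the semantics, so that no property of bounded operators, not even
monotonicity, has to be derived in the calculus. All operators, of any
arity, are handled together, and no result from the literature is used
in the proof.

The ingredients have well-known ancestors. The enumeration of schemes
is the standard way of obtaining existentially closed
structures~\cite{Hodges85}, and is a form of the Rasiowa--Sikorski
argument~\cite{RasiowaSikorski50}. Abstract accounts of Henkin
constructions are given in~\cite{Goldblatt84,FromSchlichtkrull25}, and
forcing is applied to hybrid logics in~\cite{GainaEA22}. Reduction of
one-step reasoning to finite sets appears in~\cite{Schroder07,SP09},
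and our map from truth assignments to states is a semantic counterpart
of the substitution that turns one-step rules into
axioms~\cite{Schroder07}. That strong one-step completeness implies a
compactness property is noted in~\cite{LitakEA18}, which we also
follow in recording boundedness argument by argument. Our contribution
is the short proof that results from combining these ideas.

\section{Coalgebraic Hybrid Logic}\label{sec:prelim}

\noindent We recall the setting of~\cite{SP10}; a few conventions are
discussed in Remark~\ref{rem:conventions}. Let $\Lambda$ be a
countable set of modal operators with finite arities, and let $\PV$
and $\Nom$ be disjoint countably infinite sets of propositional
variables and nominals. \emph{Formulas} are generated by
\[
  \phi ::= p \mid i \mid \neg\phi \mid \phi\land\phi \mid
  \hs(\phi_1,\dots,\phi_n) \mid @_i\phi
  \qquad (p\in\PV,\ i\in\Nom,\ \hs\in\Lambda\text{ $n$-ary}).
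\]
The other connectives are abbreviations, with $\top$ and $\bot$
containing no nominals. Bold letters denote tuples.

The semantics is given by a functor $T$ on sets and, for each $n$-ary
$\hs$, a \emph{predicate lifting}~\cite{Pattinson03}, that is, a
natural family of maps $\Sem{\hs}_X:\Pow(X)^n\to\Pow(TX)$. We call an
expression $\hs\bA$ with $\bA\in\Pow(X)^n$ an \emph{atom over $X$},
and for $t\in TX$ we write $t\models\hs\bA$ if
$t\in\Sem{\hs}_X(\bA)$. This notation extends to propositional
combinations of atoms, in particular to \emph{literals} (atoms and
negated atoms). Naturality says that for $f:S\to X$ and $u\in TS$,
\begin{equation}\label{eq:nat}
  Tf(u)\models\hs(A_1,\dots,A_n)\iff
  u\models\hs(f^{-1}[A_1],\dots,f^{-1}[A_n]).
\end{equation}
A \emph{model} $M=(X,\gamma,V)$ consists of a \emph{frame}
$\gamma:X\to TX$ and a valuation $V:\PV\cup\Nom\to\Pow(X)$ that maps
nominals to singletons. Variables, nominals and connectives are
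interpreted as usual, $@_i\phi$ holds if $\phi$ holds at the element
of $V(i)$, and $M,x\models\hs(\phi_1,\dots,\phi_n)$ if
$\gamma(x)\models\hs(\Sem{\phi_1},\dots,\Sem{\phi_n})$, where
$\Sem{\phi}$ is the set of states satisfying $\phi$.

We fix a set $\Ax$ of pure formulas. An \emph{$\Ax$-model} is a model
on whose frame the members of $\Ax$ hold at all states under all
valuations. We write $\Phi;\Psi\models\phi$ if, in every countable
$\Ax$-model in which $\Phi$ holds at all states, every state
satisfying $\Psi$ satisfies $\phi$. Thus $\Phi$ contains the global
assumptions and $\Psi$ the local ones.

\begin{defi}
  A \emph{one-step rule} $\alpha/\beta$ consists of a propositional
  formula $\alpha$ over $\PV$ and a propositional combination $\beta$
  of formulas $\hs(p_1,\dots,p_n)$. For a set $\Rules$ of such rules
  and a set $X$, put
  \[
    \Rules_X=\{\beta\tau\mid \alpha/\beta\in\Rules,\
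    \tau:\PV\to\Pow(X),\ \alpha\text{ evaluates to $X$ under }\tau\}.
  \]
  A set $\Xi$ of literals over $X$ is \emph{one-step consistent} if
  $\Xi\cup\Rules_X$ is propositionally consistent, and \emph{one-step
  satisfiable} if some $t\in TX$ satisfies all its members.
\end{defi}

\noindent We fix a set $\Rules$ that is \emph{one-step sound}: for
every $X$, every $t\in TX$ satisfies $\Rules_X$.

An operator $\hs$ is \emph{$k$-bounded} in an argument position if,
for every set $X$ and all values of the arguments,
\[
  \Sem{\hs}_X(\dots,A,\dots)=
  \textstyle\bigcup_{B\subseteq A,\ \#B\le k}\Sem{\hs}_X(\dots,B,\dots).
\]
We fix a collection, possibly empty, of \emph{marked} positions of
operators, each with a number $k$ such that the operator is
$k$-bounded there. Write $\bB\sqsubseteq\bA$, for argument tuples of
$\hs$, if $B_r$ is a finite subset of $A_r$ for marked $r$ and
$B_r=A_r$ for unmarked $r$. Then
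\begin{equation}\label{eq:bounded}
  t\models\hs\bA\iff t\models\hs\bB\text{ for some }\bB\sqsubseteq\bA.
\end{equation}
From left to right, shrink the marked arguments one at a time. For the
converse, note that boundedness in a position implies monotonicity in
that position.

\begin{defi}
  A literal is \emph{small} if its marked arguments are finite. The
  set $\Rules$ is \emph{complete for small literals} if, over every
  set, every one-step consistent set of small literals is one-step
  satisfiable.
\end{defi}

\begin{exas}
  The following logics are among those treated in~\cite{SP10}.
  \begin{enumerate}
  \item For neighbourhood frames, $TX=\Pow(\Pow(X))$, and
    $t\models\Box A$ iff $A\in t$. No position is marked.
  \item For graded logic, $TX$ consists of the maps
    $X\to\mathbb{N}\cup\{\infty\}$, and $t\models\Diamond_kA$ iff
    $\sum_{x\in A}t(x)>k$. The argument is marked, with bound $k+1$.
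  \item For conditional logic, $TX$ consists of the maps
    $\Pow(X)\to\Pow(X)$, and $t\models A>B$ iff
    $t(A)\cap B\neq\emptyset$. Only the second argument is marked,
    with bound $1$.
  \end{enumerate}
\end{exas}

\noindent The axioms of the calculus are the instances of
propositional tautologies, the formulas obtained from members of $\Ax$
by substituting nominals for nominals, and
\[
\begin{array}{ll@{\qquad}ll}
  (\mathrm{neg}) & \neg @_i\phi\otto @_i\neg\phi &
  (\mathrm{and}) & @_i(\phi\land\psi)\otto(@_i\phi\land @_i\psi)\\[2pt]
  (\mathrm{ref}) & @_ii &
  (\mathrm{sym}) & @_ij\otto @_ji\\[2pt]
  (\mathrm{nom}) & @_ij\land @_j\phi\to @_i\phi &
  (\mathrm{agree}) & @_i@_j\phi\otto @_j\phi\\[2pt]
  (\mathrm{intro}) & i\land\phi\to @_i\phi\\[2pt]
  (\mathrm{mob}) & \multicolumn{3}{l}{
    @_i\psi\to\bigl(\hs(\phi_1,\dots,\phi_n)\otto
    \hs(@_i\psi\land\phi_1,\dots,@_i\psi\land\phi_n)\bigr).}
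\end{array}
\]
The rules are modus ponens, generalization $\phi/@_i\phi$, the
substitution instances of rules in $\Rules$, congruence (from
$\phi_r\otto\psi_r$ for all $r$, infer $\hs\bphi\otto\hs\bpsi$), and
\[
  (\Name)\ \frac{j\to\phi}{\phi}
  \qquad
  (\Paste)\ \frac{@_{j_1}\phi\land\dots\land @_{j_k}\phi\land
    @_i\hs(\dots,j_1\lor\dots\lor j_k,\dots)\to\psi}
    {@_i\hs(\dots,\phi,\dots)\to\psi}.
\]
There is one $\Paste$ rule for each marked position, with $k$ its
bound. A derivation from $\Phi$ is a finite tree whose leaves are
axioms or members of $\Phi$. The nominal $j$ in $\Name$, and the
pairwise distinct nominals $j_1,\dots,j_k$ in $\Paste$, must occur
neither in the conclusion nor in the members of $\Phi$ used above it.
We write $\Phi;\Psi\vdash\phi$ if $\kappa\to\phi$ is derivable from
$\Phi$ for some finite conjunction $\kappa$ of members of $\Psi$.

\section{Strong Completeness of Pure Extensions}\label{sec:pure}

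\noindent Throughout this section, $\Rules$ is complete for small
literals. We fix a set $\Phi$ of global assumptions and write
$\vdash\phi$ if $\phi$ is derivable from $\Phi$. A set of formulas is
\emph{consistent} if no finite conjunction $\kappa$ of its members
satisfies $\vdash\neg\kappa$.

Let $\Psi$ be consistent. We enlarge the language by countably
infinitely many \emph{new} nominals, and single out one of them, $o$.
The set $\Psi$ remains consistent, because the new nominals in a
derivation can be renamed injectively to old ones that do not occur in
that derivation. By $\Name$, the set $\Psi\cup\{o\}$ is consistent as
well. From now on, formulas belong to the enlarged language.

For a maximally consistent set $\Gamma$ containing $o$, put
\[
  x_i=\{\phi\mid @_i\phi\in\Gamma\},\qquad
  X=\{x_i\mid i\text{ a nominal}\},\qquad
  \hat\phi=\{x\in X\mid\phi\in x\}.
\]
The set $X$ is countable and nonempty. We apply the hat to tuples
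componentwise.

\begin{lem}\label{lem:states}
  Let $x\in X$.
  \begin{enumerate}
  \item The set $x$ contains all derivable formulas. It contains
    $\neg\phi$ iff $\phi\notin x$, and it contains $\phi\land\psi$ iff
    $\phi,\psi\in x$.
  \item $@_j\phi\in x$ iff $\phi\in x_j$.
  \item $j\in x$ iff $x=x_j$.
  \item $\Gamma\subseteq x_o$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Item 1 follows from generalization, (neg) and (and), item 2 from
  (agree), and item 4 from (intro). For item 3, we have $j\in x_j$ by
  (ref). If $j\in x_i$, then $@_ij,@_ji\in\Gamma$ by (sym), and so
  $x_i=x_j$ by (nom).
\end{proof}

\begin{defi}
  The \emph{diagram} of $x\in X$ is the set of literals
  \[
    \Delta_x=\{\hs\hat\bphi\mid\hs\bphi\in x\}\cup
    \{\neg\hs\hat\bphi\mid\hs\bphi\notin x\}.
  \]
  A \emph{named model for $\Gamma$} is a model $(X,\gamma,V)$ such
  that $\gamma(x)\models\Delta_x$ for all $x$, and $V(a)=\hat a$ for
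  all propositional variables and nominals $a$.
\end{defi}

\noindent By Lemma~\ref{lem:states}(3), this $V$ does map nominals to
singletons.

\begin{lem}[Truth lemma]\label{lem:truth}
  In a named model $M$ for $\Gamma$, we have $\Sem{\phi}=\hat\phi$ for
  all $\phi$. Moreover, $M$ is an $\Ax$-model, $\Phi$ holds at all its
  states, and $M,x_o\models\Gamma$.
\end{lem}

\begin{proof}
  Use induction on the length of $\phi$. The modal case is the
  condition $\gamma(x)\models\Delta_x$, and the other cases follow
  from the definition of $V$ and Lemma~\ref{lem:states}(1,2). Hence
  $\Gamma$ holds at $x_o$, and all derivable formulas, including those
  in $\Phi$, hold everywhere. Finally, let $\phi\in\Ax$ and let $V'$
  be any valuation. For each nominal $j$ choose a nominal $\rho(j)$
  with $V'(j)=\{x_{\rho(j)}\}$. The truth set of $\phi$ under $V'$ is
  that of the axiom $\phi\rho$ under $V$, which is $X$.
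\end{proof}

\noindent It remains to choose $\Gamma\supseteq\Psi$ so that all
diagrams are one-step satisfiable.

\subsection{Generic Sets}

\noindent A \emph{scheme} $\chi(\by)$ is a formula together with a
finite, possibly empty, list $\by$ of distinct nominals, regarded as
placeholders. Its \emph{instances} $\chi(\bj)$ arise by substituting
arbitrary nominals $\bj$ for $\by$.

\begin{defi}
  A maximally consistent set $\Gamma\ni o$ is \emph{generic} if, for
  every scheme $\chi(\by)$ with no instance in $\Gamma$, we have
  \[
    \vdash\chi(\bj)\to\neg\kappa
  \]
  for some $\kappa\in\Gamma$ and some pairwise distinct nominals $\bj$
  that differ from $o$ and do not occur in $\Phi$, $\chi$ or $\kappa$.
\end{defi}

\begin{lem}[Lindenbaum lemma]\label{lem:lindenbaum}
  The set $\Psi$ is contained in a generic set.
\end{lem}

\begin{proof}
  Enumerate the schemes as $\chi_0,\chi_1,\dots$, and put
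  $\Gamma_0=\Psi\cup\{o\}$. Given $\Gamma_n$, which mentions only
  finitely many new nominals, choose distinct new nominals $\bj$ that
  occur neither in $\Gamma_n$ nor in $\chi_n$. Put
  $\Gamma_{n+1}=\Gamma_n\cup\{\chi_n(\bj)\}$ if this set is
  consistent, and $\Gamma_{n+1}=\Gamma_n$ otherwise. The union
  $\Gamma$ is consistent. It is maximal because every formula is a
  scheme without placeholders. If $\chi_n$ has no instance in
  $\Gamma$, then $\chi_n(\bj)$ was rejected at stage $n$, so some
  conjunction $\kappa$ of members of $\Gamma_n$ is as required.
\end{proof}

\noindent We now fix a generic $\Gamma\supseteq\Psi$. The rules
$\Name$ and $\Paste$ each yield one property of its states. In the
proof, placeholders are chosen not to occur in the given formulas.

\begin{lem}\label{lem:generic}
  Let $x\in X$.
  \begin{enumerate}
  \item If $\hat\bphi=\hat\bpsi$, then $\hs\bphi\in x$ iff
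    $\hs\bpsi\in x$.
  \item If $\hs\bphi\in x$, then $\hs\bpsi\in x$ for some $\bpsi$ with
    $\hat\bpsi\sqsubseteq\hat\bphi$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) The formula $\epsilon=\bigwedge_r(\phi_r\otto\psi_r)$ belongs to
  every state, so the scheme $@_y\neg\epsilon$ has no instance in
  $\Gamma$. Genericity gives $\vdash @_j\neg\epsilon\to\neg\kappa$
  with $\kappa\in\Gamma$ and $j$ fresh. Put $\delta=@_o\kappa$. We
  derive in turn
  \[
  \begin{array}{l@{\qquad}l}
    @_j\neg\epsilon\to\neg\delta &
      \text{by generalization with $@_o$, (neg), (and), (agree),}\\[2pt]
    j\to(\delta\to\epsilon) & \text{by (intro),}\\[2pt]
    \delta\to\epsilon & \text{by $\Name$,}\\[2pt]
    (\delta\land\phi_r)\otto(\delta\land\psi_r) &
      \text{propositionally, for each $r$,}\\[2pt]
    \delta\to(\hs\bphi\otto\hs\bpsi) & \text{by congruence and (mob).}
  \end{array}
  \]
  The claim follows, as $\delta\in x$ by Lemma~\ref{lem:states}(2,4).

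  (2) Let $x=x_i$, and suppose that
  $@_i\hs(\dots,\phi,\dots)\in\Gamma$, where $\phi$ is in a marked
  position with bound $k$. Consider the scheme
  \[
    \chi(\by)=@_{y_1}\phi\land\dots\land @_{y_k}\phi\land
    @_i\hs(\dots,y_1\lor\dots\lor y_k,\dots).
  \]
  If it had no instance in $\Gamma$, then genericity and $\Paste$
  would give $\vdash @_i\hs(\dots,\phi,\dots)\to\neg\kappa$ for some
  $\kappa\in\Gamma$, contradicting consistency. So
  $\chi(\bj)\in\Gamma$ for some $\bj$. For
  $\psi=j_1\lor\dots\lor j_k$, we obtain $\hs(\dots,\psi,\dots)\in x$
  and $\hat\psi=\{x_{j_1},\dots,x_{j_k}\}\subseteq\hat\phi$. Do this
  for each marked position in turn.
\end{proof}

\subsection{Existence of Named Models}

\begin{lem}\label{lem:finite}
  For $x\in X$, every finite subset of $\Delta_x$ is one-step
  satisfiable.
\end{lem}

\begin{proof}
  It suffices to find, for each finite set $\Sigma$ of formulas, some
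  $t\in TX$ such that $t\models\hs\hat\bphi$ iff $\hs\bphi\in x$, for
  all $\hs$ and all tuples $\bphi$ from $\Sigma$. Regard
  $S=\Pow(\Sigma)$ as the set of all truth assignments to the members
  of $\Sigma$, treated as letters. For $Y\subseteq S$, let
  \[
    \theta_Y=\bigvee_{s\in Y}\Bigl(\bigwedge_{\phi\in s}\phi\land
    \bigwedge_{\phi\in\Sigma\setminus s}\neg\phi\Bigr)
  \]
  be the formula that is true under exactly the assignments in $Y$.

  Declare an atom $\hs(Y_1,\dots,Y_n)$ over $S$ to be true if
  $\hs(\theta_{Y_1},\dots,\theta_{Y_n})\in x$. This makes all of
  $\Rules_S$ true. Indeed, let $\alpha/\beta\in\Rules$, let $\alpha$
  evaluate to $S$ under $\tau$, and put $\sigma(p)=\theta_{\tau(p)}$.
  Then $\alpha\sigma$ is true under every assignment in $S$, so it is
  an instance of a tautology. Hence $\vdash\beta\sigma$ and
  $\beta\sigma\in x$, which means that $\beta\tau$ is true. The true
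  literals thus form a one-step consistent set. They are small because
  $S$ is finite, so some $u\in TS$ satisfies them:
  \begin{equation}\label{eq:u}
    u\models\hs(Y_1,\dots,Y_n)\iff
    \hs(\theta_{Y_1},\dots,\theta_{Y_n})\in x.
  \end{equation}

  Define $f:S\to X$ by choosing a state $f(s)$ with
  $f(s)\cap\Sigma=s$ if there is one, and putting $f(s)=x$ otherwise.
  Let $\bphi$ be a tuple from $\Sigma$, and put
  $Y_r=f^{-1}[\hat\phi_r]$. For every $z\in X$,
  \[
    \theta_{Y_r}\in z\iff z\cap\Sigma\in Y_r\iff
    \phi_r\in f(z\cap\Sigma)\iff\phi_r\in z,
  \]
  so $\hat\theta_{Y_r}=\hat\phi_r$. By \eqref{eq:nat}, \eqref{eq:u}
  and Lemma~\ref{lem:generic}(1), the element $t=Tf(u)$ satisfies
  \[
    t\models\hs\hat\bphi\iff u\models\hs(Y_1,\dots,Y_n)\iff
    \hs(\theta_{Y_1},\dots,\theta_{Y_n})\in x\iff\hs\bphi\in x.
    \qedhere
  \]
\end{proof}

\begin{lem}[Existence lemma]\label{lem:existence}
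  Every diagram $\Delta_x$ is one-step satisfiable. Hence there is a
  named model for $\Gamma$.
\end{lem}

\begin{proof}
  Let $\Xi$ consist of the small atoms in $\Delta_x$ and of all
  $\neg\hs\bB$ such that $\bB\sqsubseteq\bA$ for some
  $\neg\hs\bA\in\Delta_x$. By \eqref{eq:bounded}, each member of $\Xi$
  is a semantic consequence of a member of $\Delta_x$. So by
  Lemma~\ref{lem:finite}, each finite subset of $\Xi$ is satisfied by
  an element of $TX$, and this element satisfies $\Rules_X$ by
  one-step soundness. Thus $\Xi$ is a one-step consistent set of small
  literals, and some $t\in TX$ satisfies it.

  If $\hs\bA\in\Delta_x$, then by Lemma~\ref{lem:generic}(2), $\Xi$
  contains $\hs\bB$ for some $\bB\sqsubseteq\bA$. If
  $\neg\hs\bA\in\Delta_x$, then $\Xi$ contains $\neg\hs\bB$ for all
  $\bB\sqsubseteq\bA$. By \eqref{eq:bounded}, it follows that
  $t\models\Delta_x$, and we put $\gamma(x)=t$.
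\end{proof}

\begin{thm}\label{thm:pure}
  Let $\Rules$ be complete for small literals, and let $\Ax$ be any
  set of pure axioms. For all sets $\Phi,\Psi$ of formulas and every
  formula $\phi$, if $\Phi;\Psi\models\phi$ then
  $\Phi;\Psi\vdash\phi$.
\end{thm}

\begin{proof}
  If $\Phi;\Psi\not\vdash\phi$, then $\Psi\cup\{\neg\phi\}$ is
  consistent. Extend it to a generic set by
  Lemma~\ref{lem:lindenbaum}, and take a named model by
  Lemma~\ref{lem:existence}. By Lemma~\ref{lem:truth}, this is a
  countable $\Ax$-model in which $\Phi$ holds everywhere and
  $\Psi\cup\{\neg\phi\}$ holds at $x_o$. Forgetting the new nominals,
  we conclude that $\Phi;\Psi\not\models\phi$.
\end{proof}

\subsection{The Original Criteria}

\noindent The completeness conditions of~\cite{SP10} require that, over
every set, all one-step consistent sets of propositional combinations
of certain atoms be one-step satisfiable. \emph{Strong} one-step
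completeness admits all atoms. The \emph{strongly finitary} version
admits the atoms with finite arguments. The \emph{mixed} version, for
a binary operator, admits the atoms with finite second argument. Each
implies completeness for small literals, if we mark no position, all
positions, or the second position, respectively. We thus obtain the
theorems of Sections 2.1, 2.2 and 2.3 of~\cite{SP10}.

\begin{cor}[Schr\"oder and Pattinson]\label{cor:sp}
  In each of the following cases, every pure extension is strongly
  complete, locally and globally, over countable models.
  \begin{enumerate}
  \item $\Rules$ is strongly one-step complete. Here the calculus has
    $\Name$ but no $\Paste$ rule.
  \item All operators are bounded, and $\Rules$ is strongly finitary
    one-step complete.
  \item $\Lambda$ consists of a binary operator bounded in its second
    argument, and $\Rules$ satisfies the mixed condition.
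  \end{enumerate}
\end{cor}

\begin{rem}\label{rem:conventions}
  Our side conditions on $\Name$ and $\Paste$ also refer to the global
  assumptions. This is needed for soundness, and can only strengthen a
  completeness theorem. We have also made explicit three conventions
  on which~\cite{SP10} relies.
  \begin{enumerate}
  \item \emph{Countability of $\Lambda$} is needed to obtain countable
    models. With uncountably many relational diamonds
    $\langle a\rangle$, the formulas
    $\langle a\rangle\langle a\rangle\top$ are jointly satisfiable
    together with the formulas $\neg\langle a\rangle\langle b\rangle\top$
    for $a\neq b$, but only in uncountable models.
  \item \emph{Congruence} is derivable from the one-step complete rule
    sets used there. Stated with propositional variables, one-step
    completeness says that a one-step formula that is valid over a set
    $Z$ under $\tau:\PV\to\Pow(Z)$ follows propositionally from
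    conclusions of rule instances whose premises evaluate to $Z$.
    Apply this to $\hs(p_1,\dots,p_n)\otto\hs(q_1,\dots,q_n)$, with
    $Z=\{0,1\}^n$, $\tau(p_r)=\tau(q_r)=\{z\mid z_r=1\}$, and $\tau$
    empty elsewhere. After substituting $\phi_r$ for $p_r$, $\psi_r$
    for $q_r$ and $\bot$ for the other variables, each of these
    premises follows propositionally from the equivalences
    $\phi_r\otto\psi_r$.
  \item \emph{The axioms for $@$} are standard ones,
    cf.~\cite{BlackburnEA01,BlackburnTenCate06}. In~\cite{SP10}, (nom)
    is misprinted with $@_ik$ in place of $@_ij$, and (agree) is not
    listed, although it underlies the claim that every state contains
    the given set of $@$-formulas. It cannot be omitted. To see this,
    take states $a,a',b$ with an empty accessibility relation, and let
    each nominal denote one of the blocks $\{a,a'\}$, $\{b\}$. Let
    $@_i$ stay at the current state if that lies in the block of $i$,
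    and otherwise move to the unprimed member of that block. The
    formulas valid under all such interpretations include the other
    axioms and are closed under the rules. But $@_jp\to @_i@_jp$ fails
    at $a'$ when $j$, $i$ and $p$ denote $\{a,a'\}$, $\{b\}$ and
    $\{a'\}$, respectively.
  \end{enumerate}
\end{rem}

\begin{rem}\label{rem:sound}
  For the converse of Theorem~\ref{thm:pure}, one shows by induction
  that each formula in a derivation holds globally in every
  $\Ax$-model in which the assumptions used above it hold globally.
  Only $\Name$ and $\Paste$ need comment. If the conclusion of $\Name$
  fails at a state, then letting $j$ denote that state refutes the
  premise. If the conclusion of $\Paste$ fails, let $j_1,\dots,j_k$
  enumerate the set $B\subseteq\Sem{\phi}$ supplied by boundedness.
  For $k\ge1$ this requires $B\neq\emptyset$. So $\Paste$, in the form
  taken from~\cite{SP10}, is sound provided that the lifting is empty
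  whenever the marked argument is empty, as in the examples above.

  Some such proviso is necessary: for the constantly true operator,
  which is $1$-bounded, $\Paste$ derives $\neg @_i\hs\bot$. To avoid
  it, replace the premise of $\Paste$ by
  \[
    @_i\hs(\dots,\phi\land(j_1\lor\dots\lor j_k),\dots)\to\psi.
  \]
  This rule is always sound, since by monotonicity the nominals now
  only have to cover $B$. Theorem~\ref{thm:pure} holds for it as well.
  In Lemma~\ref{lem:generic}(2), the only place where $\Paste$ is
  used, take the new antecedent as the scheme, and note that
  $\phi\land(j_1\lor\dots\lor j_k)$ defines a finite subset of
  $\hat\phi$.
\end{rem}

\section{Local Binding}

\noindent We now admit formulas $\bind j.\,\phi$, in the assumptions
and in the pure axioms alike. Such a formula holds at a state $x$ if
$\phi$ holds at $x$ once $V(j)$ is changed to $\{x\}$. The calculus
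gains the valid axioms
\[
  (\mathsf{DA})\qquad @_i\bigl((\bind j.\,\phi)\otto\phi[i/j]\bigr).
\]
Substitution of nominals avoids capture, with any choice of names for
the bound nominals that have to be renamed. As
in~\cite{BlackburnTenCate06,SP10}, only the truth lemma is affected.

\begin{thm}\label{thm:binder}
  Theorem~\ref{thm:pure} and Corollary~\ref{cor:sp} hold for the
  language with $\bind$ and the calculus with $(\mathsf{DA})$.
\end{thm}

\begin{proof}
  The only induction on formulas in Section~\ref{sec:pure} is the one
  in Lemma~\ref{lem:truth}, and we supply its additional case. Since
  $V(i)=\{x_i\}$ and $\phi[i/j]$ is shorter than $\bind j.\,\phi$,
  \[
    M,x_i\models\bind j.\,\phi\iff M,x_i\models\phi[i/j]\iff
    \phi[i/j]\in x_i\iff(\bind j.\,\phi)\in x_i,
  \]
  where the last step uses $(\mathsf{DA})$. The rest of the proof is
  unchanged.
\end{proof}

\noindent Remark~\ref{rem:sound} applies to this calculus too. Under
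its proviso, or with the modified $\Paste$ rule, derivability
therefore coincides with consequence over countable $\Ax$-models.

\section{Conclusions}

\noindent The completeness theorems for neighbourhood-like, bounded
and mixed coalgebraic hybrid logics follow from one construction, in
which each hypothesis has a separate task. The rule $\Name$, with
(mob) and congruence, makes modal formulas depend only on the
extensions of their arguments. The rule $\Paste$ supplies finite
witnesses for positive literals. One-step completeness is used once
over a finite set of truth assignments, and once over the countable
state space as a compactness principle. The generic set itself is
obtained in the same way whatever rules are present, so the
construction may also be useful for calculi with further rules that
introduce fresh nominals, such as those
of~\cite{BlackburnTenCate06}.

\end{document}
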